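\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\Glie}{\mathfrak{g}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\Rc}{\mathring{R}}
\newcommand{\e}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Bun}{\mathrm{Bun}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[Quantum toroidal algebras at roots of unity]{Finite-dimensional representations of quantum toroidal algebras at roots of unity}
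\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the highest $\ell$-weights of the finite-dimensional integrable representations of the quantum toroidal algebras of types $A_n$ ($n$ odd), $D_n$ and $E_n$ at a root of unity $\e$ of odd order $N$, under a coprimality condition on $N$. Up to one-dimensional twists, they form a free commutative monoid on $(n+1)(N-1)/2$ explicit monomials. The $\e$-character of every such representation is a polynomial in the Hamiltonians of an integrable system on the loop group. In type $A$ the Hamiltonians are the $\e$-characters of irreducible modules with bases indexed by dimer configurations on a torus, and we obtain the whole ring of $\e$-characters.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Glie$ be a simple Lie algebra of rank $n$. Two theorems organize the finite-dimensional representations of the quantum affine algebra of $\Glie$. The highest $\ell$-weights of the simple modules are the products of the fundamental ones, and the $q$-characters form a polynomial ring in the fundamental $q$-characters \cite{FR}. Both have versions at roots of unity \cite{CP,FM}.

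For the quantum toroidal algebra $\U_q(\Glie^{tor})$, dominant $\ell$-weights lead to infinite-dimensional modules. Hernandez \cite{H} introduced extremal loop weight modules as a way to reach finite-dimensional representations at roots of unity. Mansuy \cite{M1,M2} built families of them, mostly in type $A$, and specialized them. Some of these modules also appear in \cite{FJMM}, and for generic parameters Freitas and Mukhin \cite{FrM} have now classified the locally finite thin modules in type $A$. At roots of unity these methods give examples. To our knowledge they leave open which finite-dimensional representations exist, and what replaces the fundamental ones.

In this paper we prove toroidal versions of the two theorems above. Let $\Glie$ be of type $A_n$ ($n\geq 3$ odd), $D_n$ or $E_n$. Its Dynkin diagram is a star, with centre $*$ the middle node in type $A$ and the trivalent node otherwise. The lengths $p$ of the legs, centre included, are
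$$(\tfrac{n+1}{2},\tfrac{n+1}{2}),\quad (2,2,n-2),\quad (2,3,n-3)$$
in types $A$, $D$, $E$. \emph{Throughout, $\e$ is a primitive root of unity of odd order $N\geq3$, prime to all these lengths.} Let $\Pc$ be the set of pairs $(i,d)$, where $i$ is a node of the star and $d$ is an integer such that
$$0<d<Nj/p\qquad\text{if $i$ is the $j$-th node from the end of a leg of length $p$.}$$
Since $\sum_{j<p}\lfloor Nj/p\rfloor=(p-1)(N-1)/2$, it has $(n+1)(N-1)/2$ elements.

Let $\Cat$ be the category of finite-dimensional weight modules over $\U_\e(\Glie^{tor})'$ whose $\ell$-weights are monomials in the variables $Y_{i,k}$, that is, with spectral parameters in $\e^\ZZ$ as in \cite{M1}. It contains one-dimensional modules of $\ell$-weights $\bY_i^{\pm1}$, where $\bY_i=\prod_kY_{i,k}$. We attach to the $Y_{i,k}$ a monodromy matrix $M(z)$ in the loop group of $\Glie$, and we call $H_{i,d}$ the coefficient of $z^d$ in its trace on the $i$-th fundamental representation. We also define a total order on monomials, adapted to the affine Coxeter element. The \emph{highest $\ell$-weight} of a module is the largest monomial in its $\e$-character. The largest monomial $m_{i,d}$ of $H_{i,d}$ is given in Definition \ref{deffund}.

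\begin{thm}\label{main}
\begin{enumerate}
\item[(i)] The $H_{i,d}$, $(i,d)\in\Pc$, are algebraically independent over $\ZZ[\bY_0^{\pm1},\dots,\bY_n^{\pm1}]$. The $\e$-character of every module in $\Cat$ is a polynomial in them with coefficients in this ring.
\item[(ii)] A monomial is the highest $\ell$-weight of an irreducible module in $\Cat$ if and only if it has the form
$$\prod_{i=0}^n\bY_i^{a_i}\prod_{(i,d)\in\Pc}m_{i,d}^{\,b_{i,d}}\qquad(a_i\in\ZZ,\ b_{i,d}\in\NN).$$
The exponents are unique.
\item[(iii)] In type $A$, each $H_{i,d}$ is, up to sign, the $\e$-character of an irreducible thin module, and the $\e$-characters span the whole polynomial ring of {\rm(i)}.
\end{enumerate}
\end{thm}

In particular the level of every weight is divisible by $N$, and every $\e$-character is invariant under the spectral shift by $\e$. Traces of such monodromy matrices are known as Hamiltonians of integrable systems on affine double Bruhat cells \cite{FoM,Wi}. In type $A$ they are the dimer Hamiltonians of Goncharov and Kenyon \cite{GK}.

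Let us describe the proof. Restriction to rank one imposes divisibility conditions on $\e$-characters. They play the role of the closedness condition of \cite{M1} and of the screening conditions of \cite{FR,FM}; see also \cite{IY} for finite type. We show that a Laurent polynomial satisfying them extends to a regular function on a stack of $G$-bundles on $\PP^1$ with a meromorphic automorphism. This is a codimension two argument in the style of \cite{BFZ}. We then show that all regular functions on that stack are polynomials in the traces, by adapting the properness argument for the Hitchin map \cite{Fa} and constructing a rational section.

The modules are built from Khovanov--Lauda--Rouquier (KLR) algebras on a cylinder. These algebras, and their relation to difference operators, are due to Webster \cite{We}; the planar version is in \cite{KTWWY}. We prove that every simple imaginary semicuspidal KLR module is, at the level of characters, the top of a finite-dimensional module on the cylinder. This rests on imaginary Schur--Weyl duality \cite{KM,Mc} and on a lower bound for degrees, which also gives a fusion product.

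Three things are not done here. We do not classify the irreducible modules with a given highest $\ell$-weight. We do not prove that the $\e$-characters span the polynomial ring in types $D$ and $E$. We do not treat the other roots of unity, which include those of even order used in \cite{M1}.

The paper is organized as follows. Section 2 fixes notation and proves the divisibility conditions. Section 3 studies the Hamiltonians. Section 4 proves (i) and the necessity in (ii), and Section 5 proves the sufficiency. Section 6 treats type $A$, and Section 7 lists some open questions.

\section{Background}

\subsection{Cartan matrix}
Let $C=(C_{i,j})_{i,j\in I}$, $I=\{0,\dots,n\}$, be the affine Cartan matrix of $\Glie$. We write $i\sim j$ if $C_{i,j}=-1$. The affine diagram is bipartite, and we fix a bipartition $I=I^+\sqcup I^-$. For $k\in\ZZ$, the \emph{layer} $I^{(k)}$ is $I^+$ if $k$ is even and $I^-$ if $k$ is odd.

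Let $\hat Q=\bigoplus\ZZ\alpha_i$ be the affine root lattice, $(\ ,\ )$ its form, $\delta=\sum\delta_i\alpha_i$ the null root and $W$ the affine Weyl group. The level of $\mu\in P_{\rm cl}=\bigoplus\ZZ\Lambda_i$ is $\sum\delta_i\mu(h_i)$. The weights of level $0$ form the weight lattice $P$ of $\Glie$, and $\bar\beta\in P$ denotes the image of $\beta\in\hat Q$.

\subsection{Quantum toroidal algebra and $\e$-characters}
The algebra $\U=\U_\e(\Glie^{tor})'$ is taken as in \cite{M1}, with no divided powers, derivation or central charge. It is generated by the coefficients of $x_i^\pm(\zeta)=\sum_{r\in\ZZ}x^\pm_{i,r}\zeta^{-r}$ and $\phi_i^\pm(\zeta)=\sum_{r\geq0}\phi^\pm_{i,\pm r}\zeta^{\mp r}$. The $\phi$'s commute, $\phi^+_{i,0}\phi^-_{i,0}=1$, and
\begin{gather}
(\zeta-\e^{\pm C_{i,j}}\zeta')X(\zeta)x_j^\pm(\zeta')=(\e^{\pm C_{i,j}}\zeta-\zeta')x_j^\pm(\zeta')X(\zeta)\quad(X=\phi_i^+,\phi_i^-,x_i^\pm),\label{quad}\\
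[x^+_{i,r},x^-_{j,r'}]=\delta_{i,j}\frac{\phi^+_{i,r+r'}-\phi^-_{i,r+r'}}{\e-\e^{-1}}.\label{comm}
\end{gather}
Moreover $x_i^\pm$ and $x_j^\pm$ commute if $C_{i,j}=0$, and satisfy the cubic Serre relations if $i\sim j$.

Consider variables $Y_{i,k}$ with $k\in\ZZ/2N\ZZ$ and $i\in I^{(k)}$. For fixed $i$, the numbers $\e^k$ run once through $\e^\ZZ$. Put
$$A_{i,k+1}=Y_{i,k}Y_{i,k+2}\prod_{j\sim i}Y_{j,k+1}^{-1},\qquad \bY_i=\prod_kY_{i,k}.$$
A monomial $m=\prod Y_{i,k}^{u_{i,k}}$ has a weight $\sum u_{i,k}\Lambda_i$ and defines rational functions
$$\Phi_i^m(\zeta)=\prod_k\Big(\frac{\e\zeta-\e^k}{\zeta-\e^{k+1}}\Big)^{u_{i,k}}.$$
The order of the pole of $\Phi_i^m$ at $\e^{k+1}$ is $o_{i,k}(m)=u_{i,k}-u_{i,k+2}$. So $m$ is determined by its weight and these functions.

Let $V$ be a finite-dimensional $P_{\rm cl}$-graded $\U$-module, where $x_{i,r}^\pm$ has degree $\pm\bar\alpha_i$ and the $\phi$'s have degree $0$. Let $V_m$ be the space of vectors whose degree is the weight of $m$ and on which $\phi_i^\pm(\zeta)$ has generalized eigenvalue $\Phi_i^m(\zeta)$ for all $i$.

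\begin{defi}
The module $V$ belongs to $\Cat$ if $V=\bigoplus_mV_m$. Its $\e$-character is then $\chi_\e(V)=\sum_m\dim(V_m)\,m$. It is thin if $\dim V_m\leq1$ for all $m$.
\end{defi}

Shifting the grading by $N\Lambda_i$ multiplies $\chi_\e(V)$ by $\bY_i$.

\subsection{Divisibility conditions}
Let $\mathcal S$ be the set of $f\in\ZZ[Y_{i,k}^{\pm1}]$ with the following property: for all $(i,k)$ and all $o>0$, the sum of the terms of $f$ with $o_{i,k}=o$ is divisible by $(1+A_{i,k+1})^o$. It is a ring containing the $\bY_i^{\pm1}$.

\begin{prop}\label{screen}
For all $V$ in $\Cat$ we have $\chi_\e(V)\in\mathcal S$.
\end{prop}

\begin{proof}
Fix $(i,k)$ and put $a=\e^{k+1}$, $A=A_{i,k+1}$. For $B=\sum B_r\zeta^r$ write $x_i^\pm(B)=\sum B_rx_{i,r}^\pm$. Commutation with the first Cartan modes of a neighbour of $i$ shifts $r$ by $\pm1$. Hence $B\mapsto x_i^\pm(B)\in\mathrm{End}(V)$ factors through a finite-dimensional quotient ring of $\CC[\zeta^{\pm1}]$. Let $E(B)$ and $F(B)$ be the components of $x_i^+(B)$ and $x_i^-(B)$ at the point $a$. They are defined for power series $B$ in $\zeta-a$, and by \eqref{quad} they send $V_m$ to $V_{mA}$ and $V_{mA^{-1}}$.

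Suppose $o=o_{i,k}(m)>0$. Let $V'$ be a graded simple subquotient of $\bigoplus_rV_{mA^r}$ under the algebra generated by $E$, $F$ and $\phi_i^\pm$. It is enough to show that its graded pieces have dimensions $\binom or$. It is generated by an eigenvector $v_0$ of $\phi_i^\pm$ killed by $E$, whose eigenvalue $\Phi$ has a pole of order $o$ at $a$. A homogeneous vector is zero unless some product of $E$'s sends it to a nonzero multiple of $v_0$.

The function $(\e^2\zeta-\zeta')/(\zeta-\e^2\zeta')$ is regular at $(a,a)$, with value $-1$. So \eqref{quad} and \eqref{comm} show that $E(B'_1)\cdots E(B'_r)F(B_r)\cdots F(B_1)$ multiplies $v_0$ by
$$\sum_{g\in S_r}\ \operatorname*{Res}_{\zeta_1=\dots=\zeta_r=a}G_g(\zeta_1,\dots,\zeta_r)\prod_{l=1}^rB_l(\zeta_l)B'_{g(l)}(\zeta_l)\Phi(\zeta_l)\,d\zeta_l,$$
where each $G_g$ is regular and nonzero at $(a,\dots,a)$. Take $B_l=(\zeta-a)^{b_l}$. The vector $F(B_r)\cdots F(B_1)v_0$ vanishes if some $b_l\geq o$. By \eqref{quad} it is antisymmetric in the $b_l$, modulo vectors with larger $\sum b_l$. So the vectors with $0\leq b_1<\dots<b_r<o$ span. They are independent, because their pairing with the $B'_l=(\zeta-a)^{o-1-b'_l}$ is triangular with nonzero diagonal.
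\end{proof}

\section{Study of the Hamiltonians}

We first write the Hamiltonians as sums over closed paths in the weight lattice. We then use the affine Coxeter element to find their highest monomials.

\subsection{Monodromy matrix and closed paths}
Let $G$ be the simply connected group of $\Glie$, with maximal torus $T$ and fundamental representations $V_1,\dots,V_n$. For $i\in I$ let $\iota_i:SL_2\to G(\CC[z^{\pm1}])$ be the root homomorphism, where the Chevalley generator $f_0$ is $z$ times a highest root vector. Put
$$n_i(a)=\iota_i\begin{pmatrix}1&0\\a&1\end{pmatrix},\qquad M_k=\prod_{i\in I^{(k)}}\iota_i\begin{pmatrix}Y_{i,k}&0\\1&Y_{i,k}^{-1}\end{pmatrix}.$$

\begin{defi}
The monodromy matrix is $M(z)=M_{2N-1}\cdots M_1M_0$. The Hamiltonians $H_{i,d}\in\ZZ[Y_{j,k}^{\pm1}]$ are given by $\tr_{V_i}M(z)=\sum_dH_{i,d}z^d$.
\end{defi}

A \emph{closed path of degree $d$} is a pair $(\mu,v)$, where $\mu\in P$ and $v=(v_{i,k})$ is a family of integers, indexed by $0\leq k<2N$ and $i\in I^{(k)}$, whose \emph{content} $\sum v_{i,k}\alpha_i$ is $d\delta$. We set $\mu_0=\mu$ and $\mu_{k+1}=\mu_k-\sum_iv_{i,k}\bar\alpha_i$, and we extend everything periodically in $k$. Closed paths form a lattice. The monomial of a closed path is
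$$m(\mu,v)=\prod Y_{i,k}^{\mu_k(h_i)-v_{i,k}},$$
and one has
\begin{equation}\label{pole}
o_{i,k}(m(\mu,v))=v_{i,k}+v_{i,k+2}-\sum_{j\sim i}v_{j,k+1}.
\end{equation}
Moving one unit of $v$ from $(i,k)$ to $(i,k+2)$, and adding $\bar\alpha_i$ to $\mu_{k+1}$ and $\mu_{k+2}$, multiplies the monomial by $A_{i,k+1}$.

For $t\in T$ and variables $S_{i,k}$, consider
\begin{equation}\label{bform}
b=t\prod_{i\in I^{(2N-1)}}n_i(S_{i,2N-1})\ \cdots\prod_{i\in I^{(0)}}n_i(S_{i,0}).
\end{equation}
We identify $(\mu,v)$ with the function $\mu(t)\prod S_{i,k}^{v_{i,k}}$. The coefficient $\tilde H_{i,d}$ of $z^d$ in $\tr_{V_i}b$ is then a combination of closed paths of degree $d$, with $v\geq0$ and all $\mu_k$ weights of $V_i$. Moving the torus factors of $M(z)$ to the left puts it in the form \eqref{bform}, and the function $(\mu,v)$ becomes $m(\mu,v)$. So $m$ sends $\tilde H_{i,d}$ to $H_{i,d}$.

\subsection{The affine Coxeter element}
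Let $c_\pm=\prod_{i\in I^\pm}s_i$ and $c=c_-c_+$. Define $\mu_*\in P$ by $\mu_*(h_i)=\pm\delta_i$ for $i\in I^\pm$, and let $\partial=(\mu_*,\cdot)$ be the defect. We have $\partial\circ c_\pm=-\partial$. It is classical that $\mu_*$ is conjugate under the finite Weyl group to the fundamental weight of the node $*$ \cite{DR,S2}. So the Levi subgroup defined by $\partial$ has one factor $SL_p$ for each leg of length $p$.

Let $V_i^{\rm top}$ be the sum of the weight spaces of $V_i$ on which $\partial$ is maximal. Fix a leg and number its nodes $1,\dots,p=*$ from the end. Then $V_1^{\rm top}$ has dimension $p$ and its weights are extremal. Comparing highest weights gives isomorphisms of modules over the Levi subgroup
\begin{equation}\label{wedge}
V_j^{\rm top}\simeq\Lambda^jV_1^{\rm top}\qquad(1\leq j\leq p).
\end{equation}
In particular the weights of $V_1^{\rm top}$ add up to $\mu_*$. They are permuted by $c$. For such a weight $\nu$ put
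$$\gamma(\nu)=\sum_{i\in I^+}\nu(h_i)\alpha_i+\sum_{i\in I^-}(c_+\nu)(h_i)\alpha_i.$$
Its coefficients are nonnegative, because $\partial(\nu)$ is maximal and $\partial(c_+\nu)$ is minimal. Its $I^+$ part is nonzero, and its image in $P$ is $\nu-c\nu$. The sum of $\gamma(\nu)$ over a $c$-orbit is therefore a positive multiple of $\delta$. The sum over all $\nu$ is $\gamma(\mu_*)=\delta$, so there is only one orbit.

We thus label the weights $\nu_a$, $a\in\ZZ/p\ZZ$, so that $c\nu_a=\nu_{a+1}$, and we put $\gamma_a=\gamma(\nu_a)$. Then $c\gamma_a=\gamma_{a+1}$ and $\sum_a\gamma_a=\delta$. If one $\gamma_a$ is omitted on each leg, the others together with $\delta$ form a basis of $\ker\partial\subset\hat Q$. As $N$ is prime to the lengths of the legs, the fixed space of $c^N$ in $P\otimes\mathbb R$ is $\mathbb R\mu_*$.

\begin{lem}\label{lift}
The map $(\mu,v)\mapsto m(\mu,v)$ is onto the monomials of level $0$. Its kernel is generated by the path $F_*$ of degree $N$ given by $\mu=\mu_*$ and $v_{i,k}=\delta_i$.
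\end{lem}

\begin{proof}
Prescribing the exponents $u_{i,k}$ means that $\mu_{k+1}=c_\pm\mu_k+\sum_iu_{i,k}\bar\alpha_i$. Hence $\mu_{2N}=c^N\mu+\beta$, where $\beta$ is in the root lattice of $\Glie$ and $-\partial(\beta)$ is the level of the monomial. So we must solve $(1-c^N)\mu=\beta$. The image of $1-c^N$ is killed by $\partial$ and contains the $\nu_a-\nu_{a+N}$, which generate the kernel of $\partial$ in the root lattice. The kernel of $1-c^N$ on $P$ is $\ZZ\mu_*$.
\end{proof}

\subsection{Highest monomials}
On a leg of length $p$, let $J_j=\{0,N,\dots,(j-1)N\}\subset\ZZ/p\ZZ$. The Weyl group of the Levi subgroup permutes the $\nu_a$ arbitrarily. So there is an injective homomorphism $\theta:P\to\mathbb R$ such that, on every leg, $\sum_{a\in J_j}\nu_a$ is the weight of $V_j$ on which $\theta$ is maximal. We fix $\theta$ and a total order on $I$.

We order closed paths lexicographically, first by $\theta(\mu)$, then by the $v_{i,0}$, then by the $v_{i,1}$, and so on. The paths of degree $0$ embed in the group of monomials by Lemma \ref{lift}. We extend their order to a total group order on all monomials. The $\ell$-weights of an irreducible module differ by products of the $A_{i,k}^{\pm1}$, so its highest $\ell$-weight does not depend on the extension.

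\begin{defi}\label{deffund}
Let $(i,d)\in\Pc$, where $i$ is the $j$-th node of its leg. For $a\in J_j$, let $l_a$ be the distance from $a$ to the $d$-th element of $J_j+p\ZZ$ after it. The fundamental monomial $m_{i,d}$ is the monomial of the closed path with $\mu=\sum_{a\in J_j}\nu_a$ whose content in the layers $2r$ and $2r+1$ is
$$\sum_{a\in J_j,\ l_a>r}\gamma_{a+r}\qquad(0\leq r<N).$$
\end{defi}

Thus $j$ particles start at $J_j$ on a circle with $p$ sites, and the particle $a$ makes one step in each of the first $l_a$ periods of two layers. They do not collide, and the total content is $d\delta$. We also have $l_a\leq N$. Indeed, when $x$ increases by $1$, the number of elements of $J_j+p\ZZ$ in $(x,x+N]$ rises at most once and falls at most once around the circle. Its average is $Nj/p$, so it is always at least $\lfloor Nj/p\rfloor\geq d$.

\begin{prop}\label{lead}
\begin{enumerate}
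\item[(i)] We have $\tilde H_{i,0}\in\ZZ[P]$ and $\tilde H_{*,N}=\pm F_*$. All other $\tilde H_{i,d}$ with $(i,d)\notin\Pc$ vanish.
\item[(ii)] For $(i,d)\in\Pc$, the highest term of $H_{i,d}$ is $\pm m_{i,d}$.
\item[(iii)] The $\bY_i$ and the $m_{i,d}$ form a basis of a direct summand of the group of monomials.
\end{enumerate}
\end{prop}

\begin{proof}
(i) On the weights of $V_j$ we have $|\partial|\leq\frac jp\partial(\mu_*)=\frac j{2p}\sum_{I^+}\delta_i^2$. Summing the identity $\sum_{I^+}\delta_iv_{i,2r}=\partial(\mu_{2r})-\partial(\mu_{2r+1})$ over $r$ gives $d\leq Nj/p$. Equality is only possible for $j=p$, and it forces $\mu_k=(-1)^k\mu_*$.

(ii) For $g$ in the loop group, let $[g]$ be the $p\times p$ matrix of its coefficients between the weights $\nu_a$. By \eqref{wedge} and the Gauss decomposition, its coefficients between weights of $V_j^{\rm top}$ are the minors of $[g]$.

Let $g$ be the product of the factors of \eqref{bform} over some consecutive periods. A term in column $a$ of $[g]$ has content $\gamma_a+\dots+\gamma_{a+l-1}$ for some $l\geq0$. Since $\nu_a$ is extremal, the content of the first layer is at most the $I^+$ part of $\gamma_a$, and the content of the first period is lexicographically at most $\gamma_a$. If $g$ consists of one period, it follows that only the contents $0$ and $\gamma_a$ occur, and their coefficients are $\pm1$. The path of Definition \ref{deffund} is at a weight of $V_j^{\rm top}$ after each period, so its coefficient is $\pm1$.

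Consider another path in $\tilde H_{i,d}$ with the same $\mu$ and the same first $r$ periods. The rest of it is a term of a minor whose columns are the positions $a+\min(r,l_a)$. If a particle has stopped at a site $x$, no particle leaves $x$ later in the path of Definition \ref{deffund}. So $\gamma_x$ does not occur in the remaining content, and column $x$ contributes content $0$. The next period therefore has content at most $\sum_{l_a>r}\gamma_{a+r}$. This proves that $m_{i,d}$ is highest.

(iii) Let $v^{(r)}\in\hat Q$ be the content of the layers $2r$ and $2r+1$ of a closed path. Formula \eqref{pole} gives
$$v^{(r)}-c\,v^{(r-1)}=\sum_{i\in I^+}o_{i,2r-2}\,c_-\alpha_i+\sum_{i\in I^-}o_{i,2r-1}\,\alpha_i.$$
So for $0<r<N$, the vector $\eta_r=c^{-r}(c\,v^{(r-1)}-v^{(r)})$ extends to a homomorphism from all monomials to $\hat Q$ which kills the $\bY_i$. Its value on $m_{i,d}$ is $\sum_{l_a=r}\gamma_a$.

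Use the basis of the direct summand $\ker\partial$ which omits $\gamma_{-N}$ on each leg. The coefficient of $\delta$ in $\eta_d$ is $1$ on $m_{*,d}$ and $0$ on the other fundamental monomials. Now let $j<p$ and $a=(j-1)N$. Then $l_a<N$, because $a+N\notin J_j$. The coefficient of $\gamma_a$ in $\eta_{l_a}$ is $1$ on $m_{j,d}$. It vanishes on all the other fundamental monomials, except possibly those on the same leg with $j<j'<p$. We have found a unitriangular system of integral linear forms. Finally, the $\bY_i$ generate a direct summand.
\end{proof}

\section{The $\e$-characters are polynomials in the Hamiltonians}

The main result of this section is the following.

\begin{thm}\label{upper}
The ring $\mathcal S$ is contained in $\ZZ[\bY_i^{\pm1}][H_{i,d}\mid(i,d)\in\Pc]$.
\end{thm}

By Proposition \ref{lead}, distinct monomials in the $\bY_i^{\pm1}$ and $H_{i,d}$ have distinct highest monomials. So Theorem \ref{upper} and Proposition \ref{screen} give Theorem \ref{main}(i), and the necessity and uniqueness in (ii).

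\subsection{A moduli stack}
Let $\bI^-\subset G[z]$ be the Iwahori subgroup containing $T$ and the $n_i(a)$, and let $\bI\subset G[[z^{-1}]]$ be the opposite one. Then $\Bun=\bI^-\backslash G((z^{-1}))/\bI$ is the smooth stack of $G$-bundles on $\PP^1$ with Borel reductions at $0$ and $\infty$. Its points are indexed by their \emph{type} $w\in W$. The point of type $1$ is open and has automorphism group $T$.

An \emph{$i$-modification} of $E\in\Bun$ is a bundle identified with $E$ over $\Af^1$, whose relative position at $\infty$ is $1$ or $s_i$. The $i$-modifications of $E$ form a projective line. If $E$ has type $w$, exactly one of them has as type the longer of $w$ and $ws_i$, and all the others have the shorter.

Let $(i_1,\dots,i_L)$, $L=N(n+1)$, be the sequence of indices in \eqref{bform}. Let $\M$ be the stack of chains $E_0,\dots,E_L$, where $E_r$ is an $i_r$-modification of $E_{r-1}$, together with an isomorphism $E_L\simeq E_0$. Going once around the chain gives an automorphism $b$ of $E_0|_{\Af^1}$ preserving the flag at $0$. The image $t\in T$ of $b(0)$ and the coefficients of the $\tr_{V_i}b$ are regular on $\M$.

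The open substack where $E_0$ has type $1$ is $(T\times Z)/T$, where $Z$ is the open part of the Bott--Samelson variety formed by the galleries ending in the big cell. It is smooth. On the smaller open substack $\M^\circ$ where all $E_r$ have type $1$, the automorphism $b$ has the form \eqref{bform}. So $\M^\circ=(T\times\Af^L)/T$, and its regular functions are spanned by the closed paths with $v\geq0$. Rotating the chain only changes the base point of these paths.

\begin{lem}\label{normal}
The stack $\M$ is normal and $\M^\circ$ is dense in it. The divisors in the complement are the closures of the irreducible strata $D_{i,k}$, on which the type is $s_i$ between the steps $(i,k+2)$ and $(i,k)$, and $1$ elsewhere.
\end{lem}

\begin{proof}
Stratify $\M$ by the types $w_r$ of the $E_r$. Call the step $r$ exceptional if $w_rs_{i_r}<w_r$. Given $E_{r-1}$, the bundle $E_r$ is unique at an exceptional step and varies in an affine line otherwise. The choice of $E_L\simeq E_0$ cancels the automorphisms of $E_0$. So a stratum with $e$ exceptional steps has dimension $L-e$.

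At a step which is not exceptional, $w_r\leq w_{r-1}$. If $e=0$, the type is constant and has no descent, so it is $1$. Suppose $e=1$, and let $i$ be the letter of the exceptional step. The length rises at most once, so the type takes at most two values $w<ws_i$. The value $ws_i$ cannot survive the next occurrence of $i$. As $N\geq2$, the value $w$ is then kept during $n+1$ consecutive steps, which involve every letter. Hence $w=1$, and the stratum is some $D_{i,k}$.

The chains without the closing isomorphism form a smooth stack, and $\M$ is its fibre product with $\Bun$ over $\Bun\times\Bun$. The expected dimension is $L$, which by the above is the actual one. So $\M$ is a local complete intersection of pure dimension $L$. It is smooth wherever some $E_r$ has type $1$, hence in codimension one. It is therefore normal.
\end{proof}

\begin{lem}\label{extend}
Let $\tilde f$ be a combination of closed paths of the same degree with $v\geq0$. If its image under $m$ lies in $\mathcal S$, then $\tilde f$ is regular on $\M$.
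\end{lem}

\begin{proof}
We must show that $\tilde f$ has no pole along $D_{i,k}$. After a rotation we may assume $0\leq k<k+2<2N$. Substitute
$$S_{i,k+2}=\tau^{-1},\qquad S_{j,k+1}=\tau a_j\ \ (j\sim i),\qquad S_{i,k}=a-\tau^{-1}.$$
We have the identity
$$n_i(\tau^{-1})\prod_{j\sim i}n_j(\tau a_j)\,n_i(a-\tau^{-1})=\iota_i\begin{pmatrix}\tau&-1\\1&0\end{pmatrix}\prod_{j\sim i}n_j(a_j)\ \iota_i\begin{pmatrix}a&1\\\tau a-1&\tau\end{pmatrix},$$
in which the partial products of the two sides agree modulo $\bI$. The other factors lying between the two occurrences of $i$ commute with $\iota_i(SL_2)$. So the map to $T\times Z$ extends across $\tau=0$. There it is injective and lands in $D_{i,k}$, which it dominates for dimension reasons.

By \eqref{pole}, a closed path has a pole of order $o_{i,k}$ along $\tau=0$, while $1+A_{i,k+1}^{-1}=1+S_{i,k}/S_{i,k+2}=\tau a$. The divisibility condition thus shows that $\tilde f$ has no pole there.
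\end{proof}

\subsection{Regular functions on the moduli stack}
Let $R_0$ be the algebra generated by $\CC[T]$ and the $\tilde H_{i,d}$ with $(i,d)\in\Pc\cup\{(*,N)\}$. By Proposition \ref{lead} it is a polynomial ring over $\CC[T]$, and it contains the coefficients of all the $\tr_{V_i}b$. Evaluating the Steinberg section \cite{S1} at these traces gives an element $b_0\in G(R_0[z])$ with the same traces as $b$.

Let $K=\CC(t,S)$ and regard \eqref{bform} as a $K$-point of $\M$. The element $b$ is regular semisimple, since $b(0)$ is. The elements conjugating $b_0$ to $b$ form a torsor under a torus. By Tsen's theorem this torsor is trivial over $\overline K(z)$. So $b$ and $b_0$ are conjugate over $K'(z)$ for some finite extension $K'$ of $K$.

\begin{lem}\label{integral}
The ring $\mathcal O(\M)$ is integral over $R_0$.
\end{lem}

\begin{proof}
Let $O$ be a discrete valuation ring of $K'$ containing $R_0$. It suffices to extend our $K'$-point to an $O$-point of $\M$.

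Use the element conjugating $b_0$ to $b$ to glue $E_0$ with the trivial bundle at the generic point of the special fibre of $\PP^1_O$. We get a $G$-bundle outside finitely many closed points, on which $b$ is regular away from $z=\infty$. It extends to the regular surface $\PP^1_O$ by \cite[Theorem 6.13]{CS}. The automorphism $b$ extends over $\Af^1_O$ by normality. The two Borel reductions extend by properness, and so do $E_1,\dots,E_L$. The isomorphism $E_L\simeq E_0$ is now defined over $\Af^1_O$ and over $\PP^1_{K'}$, that is, outside one closed point. So it extends as well. Preserving the reductions is a closed condition, so it holds over $O$.
\end{proof}

\begin{lem}\label{section}
Let $K_0$ be the fraction field of $R_0$. There is a $K_0$-point of $\M$ at which every element of $R_0$ takes itself as value.
\end{lem}

\begin{proof}
Over $\Af^1$ take the trivial bundle with the automorphism $b_0$. At $0$ take the unique Borel subgroup containing $b_0(0)$ in which its image is $t$. Let $w=c^N$, which has the reduced word $(i_1,\dots,i_L)$. It remains to find an alcove $\mathcal A$ of the building at $\infty$, defined over $K_0$, such that $\mathcal A$ and $b_0\mathcal A$ are in relative position $w$. The gallery of the given type between them is then unique, hence defined over $K_0$.

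Since $b\in\bI w\bI$, such an alcove exists over some extension of $K_0$, and so over a finite Galois extension $K_1$. We work in the building of $G(K_1((z^{-1})))$ and use the basic facts on axes of isometries \cite[II.6]{BH}.

In the standard apartment, the points where $\alpha_i/\delta_i$ is constant on $I^+$ and on $I^-$ form a line. It meets the interior of the fundamental alcove, and $c_+$ and $c_-$ act on it by distinct reflections. So it is an axis of $w$, and all powers of $c$ are reduced. It is the whole set of minimal displacement of $w$ in the apartment, because the linear part of $w$ fixes only a line.

For all $r>0$ the alcoves $\mathcal A$ and $b_0^r\mathcal A$ are in position $w^r$. So $b_0^r$ displaces the points of $\mathcal A$ by the same distances as $w^r$ displaces those of the fundamental alcove. It follows that $b_0$ has an axis through the interior of $\mathcal A$, and that its set of minimal displacement meets $\mathcal A$ in a segment. That set is convex and is a union of parallel axes, so it is a single line.

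The Galois group of $K_1/K_0$ acts by isometries commuting with $b_0$. It preserves this line and its orientation. Being finite, it fixes the line pointwise. Hence it fixes $\mathcal A$.
\end{proof}

\begin{prop}\label{functions}
We have $\mathcal O(\M)=R_0$.
\end{prop}

\begin{proof}
Lemma \ref{section} gives a morphism of $R_0$-algebras $\mathcal O(\M)\to K_0$. By Lemmas \ref{normal} and \ref{integral}, $\mathcal O(\M)$ is a domain integral over $R_0$, so this morphism is injective. Its image lies in $R_0$ because $R_0$ is normal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
We may assume that $f\in\mathcal S$ is nonzero and supported on one coset of the group generated by the $A_{i,k}$. Its monomials then have a common level $\kappa$.

Suppose $\kappa=0$. By Lemma \ref{lift}, $f$ lifts to a combination of closed paths of the same degree. After multiplying by a power of $F_*$, they all have $v\geq0$. Lemma \ref{extend} and Proposition \ref{functions} show that $f$ is a polynomial over $\CC$ in the $\bY_i^{\pm1}$ and the $H_{i,d}$.

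In general, apply this to $f^N\bY_0^{-\kappa}$. The $N$-th power of the highest monomial of $f$ lies in the direct summand of Proposition \ref{lead}(iii), so this monomial does too. Hence $N$ divides $\kappa$, and the first case applies to $f\bY_0^{-\kappa/N}$. The coefficients are integers because the highest coefficients of the $H_{i,d}$ are $\pm1$.
\end{proof}

\section{Construction of finite-dimensional representations}

We complete the proof of Theorem \ref{main}(ii) with the following result.

\begin{thm}\label{exist}
Every product of the $\bY_i^{\pm1}$ and the $m_{i,d}$ is the highest $\ell$-weight of an irreducible module in $\Cat$, in which it has multiplicity one.
\end{thm}

We first pass from modules over cylindrical KLR algebras to $\U$-modules. We then give two ways to construct the former, by fusion and by induction.

\subsection{Cylindrical KLR algebras}
Orient the affine diagram. Let $d\geq1$, and let $D$ be the height of $d\delta$. The KLR algebra $R=R(d\delta)$ \cite{KL} has generators $e(\bi)$, for the words $\bi=(i_1,\dots,i_D)$ of content $d\delta$, and $y_1,\dots,y_D,\psi_1,\dots,\psi_{D-1}$. The cylindrical algebra $\Rc$ is obtained by adjoining an invertible element $\rho$ such that $\rho^D$ is central and
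$$\rho\,e(i_1,\dots,i_D)=e(i_2,\dots,i_D,i_1)\rho,\qquad\rho y_{r+1}=y_r\rho,\qquad\rho\psi_{r+1}=\psi_r\rho.$$
Here $r$ is taken modulo $D$ for $y$, and $1\leq r\leq D-2$ for $\psi$.

This algebra acts on the space $\mathcal F$ of functions $F(\bi;y,\xi)$ with values in $\mathrm{Frac}(\CC[[y_1,\dots,y_D]])[\xi_1^{\pm1},\dots,\xi_D^{\pm1}]$. Let $s_r$ exchange the entries $r$ and $r+1$ of $\bi$, $y$ and $\xi$. Then
\begin{equation}\label{polrep}
\psi_rF=\begin{cases}(s_rF-F)/(y_r-y_{r+1})&\text{at words with }i_r=i_{r+1},\\(y_r-y_{r+1})s_rF&\text{at words with }i_r\to i_{r+1},\\s_rF&\text{at the other words.}\end{cases}
\end{equation}
The element $\rho$ multiplies by $\xi_1$ and then moves the first entries of $\bi$, $y$ and $\xi$ to the end.

For each $w$ in the extended affine symmetric group $\ZZ^D\rtimes S_D$, a reduced expression in $\rho^{\pm1}$ and the $s_r$ defines an element $\psi_w$. For any such choices, the $\psi_we(\bi)$ form a basis of $\Rc$ over $\CC[y]$, and $\mathcal F$ is faithful, also over $\CC[[y]]$; see \cite[Lemma 8.10]{We}. Indeed these elements span by the usual straightening, and they act on $\mathcal F$ with distinct leading terms.

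The algebra is graded by $\ZZ$, with $\deg y_r=2$, $\deg\psi_re(\bi)=-C_{i_r,i_{r+1}}$ and $\deg\rho=0$. It is also graded by $P$, where $R$ has weight $0$ and $\rho e(\bi)$ has weight $-\bar\alpha_{i_1}$. A \emph{cylindrical module} is a finite-dimensional $\Rc$-module $X=\bigoplus_{\mu\in P}X_\mu$ with both gradings. The $y_r$ act nilpotently on it.

Let $\lambda_r\in\ZZ$ be the winding number of the $r$-th strand of $w$, normalized so that $\lambda=(-1,0,\dots,0)$ for $\rho$. The \emph{level sets} of $w$ are $\Sigma_q=\{r\mid\lambda_r\leq q\}$, $q\in\ZZ$. Let $\beta_q=\sum_{r\in\Sigma_q}\alpha_{i_r}$.

\begin{lem}\label{degree}
\begin{enumerate}
\item[(i)] The weight of $\psi_we(\bi)$ is $-\sum_q\bar\beta_q$.
\item[(ii)] Its degree is at least $\sum_q(\beta_q,\beta_q)-C_d$, for a constant $C_d$. In particular the degrees in $\Rc$ are bounded below.
\item[(iii)] For each $q$ we have $w=w'\rho^{|\Sigma_q|}x$ with lengths adding, where $x\in S_D$ brings $\Sigma_q$ to the front and $w'$ has the remaining level sets.
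\end{enumerate}
\end{lem}

\begin{proof}
The weight is $\sum_r\lambda_r\bar\alpha_{i_r}$, which gives (i). In a reduced expression, the number of crossings of the strands $r$ and $r'$ differs from $|\lambda_r-\lambda_{r'}|$ by at most $1$, and
$$-\sum_{r<r'}C_{i_r,i_{r'}}|\lambda_r-\lambda_{r'}|=-\sum_q(\beta_q,d\delta-\beta_q)=\sum_q(\beta_q,\beta_q).$$
This gives (ii). For (iii), write $w=w_1x$ with $w_1$ minimal in $wS_D$. The level sets of $w_1$ are initial segments, and $\rho$ has length $0$.
\end{proof}

\subsection{Action of the quantum toroidal algebra}
Let $v\geq0$ have content $d\delta$. Let $\bi(v)$ be the word which lists the layers $0,\dots,2N-1$ from left to right, with a block of $v_{i,k}$ letters $i$ in layer $k$. Let $e_v\in R$ be the divided power idempotent, which projects onto the functions supported on $\bi(v)$ and symmetric in each block. For a finite-dimensional $R$-module $X$ we have $\dim e_vX=\dim e(\bi(v))X/\prod v_{i,k}!$.

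\begin{prop}\label{functor}
For a cylindrical module $X$, the external direct sum $V(X)=\bigoplus_{\mu,v}e_vX_\mu$ is a module in $\Cat$, and
$$\chi_\e(V(X))=\sum_{\mu,v}\dim(e_vX_\mu)\,m(\mu,v).$$
\end{prop}

\begin{proof}
View $\bigoplus_ve_v\mathcal F$ as a space of functions of $D$ coloured strands $\sigma$, symmetric in each colour. A strand carries variables $y_\sigma,\xi_\sigma$ and a layer $k_\sigma\in\ZZ$, and adding $2N$ to $k_\sigma$ multiplies the function by $\xi_\sigma$. Let $T_\sigma$ be the substitution $k_\sigma\mapsto k_\sigma+2$. Taking products over the strands of colour $i$, put
$$\zeta_\sigma=\e^{k_\sigma}e^{y_\sigma},\qquad Q_i(\zeta)=\prod(\zeta-\zeta_\sigma),\qquad\omega_i=\prod\e^{k_\sigma(N+1)/2}e^{y_\sigma/2},$$
so that $\omega_i^2=\prod\zeta_\sigma$. We let $\phi_i^\pm(\zeta)$ act by the expansions of
$$\Phi_i(\zeta)=\frac{\omega_i^2}{Q_i(\e\zeta)Q_i(\e^{-1}\zeta)}\prod_{j\sim i}\frac{Q_j(\zeta)}{\omega_j},$$
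and, summing over the strands of colour $i$, we set
\begin{align*}
x_{i,r}^-&=\sum_\sigma\frac{(\e\zeta_\sigma)^r\,\omega_i}{\zeta_\sigma Q_i'(\zeta_\sigma)}\prod_{i\to j}\frac{Q_j(\e\zeta_\sigma)}{\omega_j}\ T_\sigma,\\
x_{i,r}^+&=\frac{-1}{(\e-\e^{-1})^2}\sum_\sigma\frac{(\e^{-1}\zeta_\sigma)^r\,\omega_i}{\zeta_\sigma Q_i'(\zeta_\sigma)}\prod_{j\to i}\frac{Q_j(\e^{-1}\zeta_\sigma)}{\omega_j}\ T_\sigma^{-1}.
\end{align*}

These are the difference operators of \cite{GKLO,FT}. We recall why they satisfy the relations. We have $\Phi_i(0)\Phi_i(\infty)=1$. Moving a strand $\sigma$ of colour $j$ forward multiplies $\Phi_i$ by $(\e^{C_{i,j}}\zeta-a)/(\zeta-\e^{C_{i,j}}a)$ with $a=\e\zeta_\sigma$, which gives \eqref{quad} for $\phi_i^\pm$. In a product of two $x$'s, the terms moving two different strands satisfy \eqref{quad} and cancel in \eqref{comm}, as one sees from the factors involving both strands. The terms moving one strand twice in the same direction are killed by the prefactors in \eqref{quad}. The remaining terms of \eqref{comm} add up to $(\e-\e^{-1})^{-1}$ times the sum of the residues of $\zeta^{r+r'-1}\Phi_i(\zeta)d\zeta$ at the points $\e^{\pm1}\zeta_\sigma$, as required. For three different strands the Serre relation follows from \eqref{quad}. When one strand moves twice, it reduces to the identity
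$$\e(\zeta-\e\zeta')-(1+\e^2)(\e\zeta-\zeta')+(\e^3\zeta-\zeta')=0.$$

Next, each component $e_{v'}\mathcal F\to e_v\mathcal F$ of these operators comes from $\Rc\otimes_{\CC[y]}\CC[[y]]$. Consider the terms of $x_{i,r}^-$ with $\sigma$ in the block $(i,k)$. Up to a power series, the coefficient of $T_\sigma$ is the product of the $y_\sigma-y_{\sigma'}$ over the blocks $(j,k+1)$ with $i\to j$, divided by the product of the $y_\sigma-y_{\sigma'}$ over the rest of the block $(i,k)$. The numerator comes from the $\psi$'s which carry the last strand of the block to the block $(i,k+2)$, with one factor $\rho$ if it passes the end of the word. The denominator and the sum over $\sigma$ come from the divided differences inside the block. The case of $x_{i,r}^+$ is symmetric.

By faithfulness these elements satisfy the relations of $\U$. They act on $V(X)$ because the $y_r$ are nilpotent. We give $e_vX_\mu$ the weight of $m=m(\mu,v)$, so that $x_{i,r}^\pm$ has degree $\pm\bar\alpha_i$. The eigenvalue of $\phi_i^\pm$ on this space is $\Phi_i$ at $y=0$. By \eqref{pole} it has the same divisor as $\Phi_i^m$. For both functions the values at $0$ and $\infty$ are mutually inverse powers of $\e$. As $N$ is odd, the two functions are equal.
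\end{proof}

\subsection{Fusion}
The character of a cylindrical module $X$ is the function $(\mu,\bi)\mapsto\dim e(\bi)X_\mu$. Characters are multiplied by adding weights and shuffling words. The next construction uses a spectral deformation, as in \cite{KKK}.

\begin{prop}\label{fusion}
The product of the characters of two cylindrical modules $X'$ and $X''$ is the character of a cylindrical module $X$. We then have $\chi_\e(V(X))=\chi_\e(V(X'))\chi_\e(V(X''))$.
\end{prop}

\begin{proof}
Let the contents be $d'\delta$ and $d''\delta$. Let $\tilde X$ be the direct sum of copies of $X'\otimes X''\otimes\CC[\tau^{\pm1}]$ indexed by the shuffles of the two sets of strands. The $y_r$ act as in the factors, with $\tau$ added on the strands of $X'$. The element $\rho$ acts through the factor containing the first strand. If the strands $r$ and $r+1$ belong to the same factor, $\psi_r$ acts through that factor. Otherwise it acts by \eqref{polrep}, where $s_r$ changes the shuffle; here $y_r-y_{r+1}$ is invertible. If $X'$ and $X''$ are replaced by the faithful modules $\mathcal F$, all these operators are given by the formulas defining $\mathcal F$. So they satisfy the relations of $\Rc$.

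Give $\tau$ degree $2$. On each shuffled word, lower the degree by the number of pairs $r<r'$ of strands from different factors with $i_r\to i_{r'}$. Then $R$ acts homogeneously. When $\rho$ rotates a strand of $X'$ of colour $i$, this number changes by $d''(\sum_{j\to i}\delta_j-\sum_{i\to j}\delta_j)$, which is even, and similarly for $X''$. We multiply $\rho$ by the power of $\tau$ which compensates for this change. The power depends only on the colour and the factor of the rotated strand, so the relations are preserved.

Now $\tilde X$ is a graded $\Rc[\tau^{\pm1}]$-module. By Lemma \ref{degree}(ii), the $\Rc[\tau]$-submodule generated by a homogeneous basis has degrees bounded below. It is thus a free $\CC[\tau]$-module of the same rank. Let $X$ be its reduction modulo $\tau$.
\end{proof}

\subsection{Induction from semicuspidal modules}
An $R(d\delta)$-module is \emph{semicuspidal} if $\theta(\bar\beta)\geq0$ whenever $\beta$ is the content of a prefix of one of its words. We use the following result for the convex order defined by $\theta$. It is proved in \cite[Theorems 2 and 3]{KM} for balanced orders, and in \cite{Mc} for all convex orders in characteristic $0$.

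\begin{thm}\label{isw}
There are $n$ simple semicuspidal $R(\delta)$-modules $L_1,\dots,L_n$. The endomorphism algebra of the induced module $L_i^{\circ d}$ is $\CC S_d$, in degree $0$, and its simple transpositions are induced from an endomorphism of $L_i\circ L_i$. For a partition $\lambda$ of $d$ with Specht module $S^\lambda$, let $L_i(\lambda)=\mathrm{Hom}_{S_d}(S^\lambda,L_i^{\circ d})$. The modules $L_1(\lambda^1)\circ\dots\circ L_n(\lambda^n)$ are the distinct simple semicuspidal modules.
\end{thm}

\begin{prop}\label{top}
For every simple semicuspidal module $L$ there is a cylindrical module $X$ such that $X_0$ has the character of $L$ and all other weights $\mu$ of $X$ satisfy $\theta(\mu)<0$.
\end{prop}

\begin{proof}
By Proposition \ref{fusion} we may assume $L=L_i(\lambda)$. Put $\mathbf L=L_i^{\circ d}$ and $\Delta=\Rc\otimes_R\mathbf L$. Then $\Delta$ is the direct sum of the $\psi_w\otimes\mathbf L$ with $w$ minimal in $wS_D$. The level sets of such a $w$ are prefixes. By Lemma \ref{degree}(i), all weights of $\Delta$ satisfy $\theta\leq0$, and $\Delta_0$ is the sum of the $\psi_w\otimes e(\bi)\mathbf L$ for which every $\beta_q$ lies in $\ZZ\delta$.

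\emph{Step 1: an action of $\ZZ^d\rtimes S_d$.} Let $h$ be the height of $\delta$. The formula
$$\pi(1\otimes v_2\otimes\dots\otimes v_d\otimes v_1)=\rho^h\otimes v_1\otimes\dots\otimes v_d\qquad(v_l\in L_i)$$
defines an automorphism of the $\Rc$-module $\Delta$. It conjugates the $r$-th simple transposition of $S_d$ to the $(r+1)$-th for $r\leq d-2$, and $\pi^d=\rho^D$ is central. So $\pi$ and $S_d$ define an action of $\ZZ^d\rtimes S_d$ on $\Delta$ which commutes with $\Rc$. We write $U^\kappa$ for the action of $\kappa\in\ZZ^d$, normalized so that $\pi\in U^{(1,0,\dots,0)}S_d$.

\emph{Step 2: $\Delta_0=\bigoplus_\kappa U^\kappa(1\otimes\mathbf L)$.} A proper nonempty prefix of a word of $L_i$ has $\theta>0$. So a prefix of a word of $\mathbf L$ with content in $\ZZ\delta$ consists of entire factors. Hence the restriction of $\mathbf L$ to $R(\delta)^{\otimes d}$ has dimension $d!(\dim L_i)^d$. By Theorem \ref{isw} and adjunction, it is the sum of the $g(L_i^{\otimes d})$ for $g\in S_d$. By the Mackey filtration, these subspaces generate the restriction of $\mathbf L$ to $R(a\delta)\otimes R((d-a)\delta)$. Therefore $\rho^{ah}$ sends this restriction into
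$$\sum_{g\in S_d}g\pi^a(1\otimes\mathbf L)\subset\sum_{\kappa\in\{0,1\}^d}U^\kappa(1\otimes\mathbf L).$$
Choose the $\psi_w$ by applying Lemma \ref{degree}(iii) repeatedly. Let $\Delta_0^{(l)}$ be the part of $\Delta_0$ given by the $w$ whose winding numbers lie in $[-l,0]$. By induction it is contained in $\sum_{\kappa\in\{0,\dots,l\}^d}U^\kappa(1\otimes\mathbf L)$. Its dimension is
$$\sum_{d_0+\dots+d_l=d}\frac{D!}{\prod(d_ah)!}\cdot\frac{d!}{\prod d_a!}\prod_a\dim L_i^{\circ d_a}=(l+1)^d\dim\mathbf L.$$
So the inclusion is an equality and the sum is direct. Multiplying by powers of $\rho^D$ and letting $l$ grow proves the claim.

\emph{Step 3: a finite-dimensional quotient.} Take the coinvariants of $\ZZ^d$ in $\Delta$, and then the multiplicity space of $S^\lambda$. By Step 2 this is an $\Rc$-module generated by its weight $0$ part, which is $L$. Let $X$ be its quotient by the largest graded submodule having no weight $0$ part.

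Every nonzero homogeneous vector of $X$ is sent to a nonzero vector of $X_0$ by some homogeneous element of $\Rc$. By Lemma \ref{degree}(ii), the degrees in $X$ are therefore bounded above. By Lemma \ref{degree}(iii), a level set with $\beta_q\in\ZZ\delta$ can be rotated first, and this preserves $X_0$. So $X$ is spanned by the $\psi_we(\bi)X_0$ such that $\max\lambda_r=0$ and $(\beta_q,\beta_q)\geq2$ for $\min\lambda_r\leq q<0$. By Lemma \ref{degree}(ii) again, only finitely many of these are nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Let $\tilde H$ be a nonempty product of the $\tilde H_{i,d}$, and let $(\mu,v^0)$ be its highest path. The coefficient of $(\mu,v)$ in $\tilde H$ is $g(\bi(v))/\prod v_{i,k}!$, where $g$ is a shuffle product of diagonal matrix coefficients at the $\theta$-maximal weights of the $V_i$. Thus $g$ is a linear form on the enveloping algebra generated by $f_0,\dots,f_n$. It vanishes on every word having a prefix with $\theta<0$.

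By the Poincar\'e--Birkhoff--Witt theorem, a form with this property is determined by its values on the monomials in imaginary root vectors. These monomials are counted by $n$-tuples of partitions. The characters of the simple semicuspidal modules are linearly independent forms with the same property \cite{KL}. By Theorem \ref{isw} they form a basis, so $g$ is a linear combination of them.

Let $L$ be a simple $R$-module with $e_vL\neq0$ for some $v$. It corresponds to an element of the dual canonical basis \cite{VV}. This element lies in the Demazure crystal of the reduced word formed by our $2N$ layers, so it is determined by its string parameters along that word \cite{Ka}. These parameters are the lexicographically largest $v$ with $e_vL\neq0$, and for this $v$ we have $\dim e_vL=1$ \cite[Section 3.2]{KL}. So distinct simple modules have distinct highest $v$, and no cancellation can occur among them. Hence $v^0$ is the highest $v$ of some simple semicuspidal module $L$.

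Let $X$ be given by Proposition \ref{top}. By Proposition \ref{functor}, the highest $\ell$-weight of $V(X)$ is $m(0,v^0)$, with multiplicity one. It differs from $m(\mu,v^0)$ by a product of the $\bY_i^{\pm1}$. It remains to take the composition factor containing it and to shift the grading. The empty product is realized by the trivial module.
\end{proof}

\section{Fundamental modules in type $A$}

In this section $\Glie=sl_{n+1}$ with $n$ odd, and $V_j=\Lambda^j\CC^{n+1}$ for $1\leq j\leq n$. The set $\Pc$ consists of the interior lattice points of the triangle with vertices $(0,0)$, $(n+1,0)$ and $(\frac{n+1}2,N)$.

Place $j$ particles on $\ZZ/(n+1)\ZZ$. A step of colour $i$ moves a particle from $i$ to the empty site $i+1$. A \emph{configuration} of type $(j,d)$ is a $2N$-periodic evolution in which only steps of colours in $I^{(k)}$ are made at time $k$, and each colour is used $d$ times in a period. These families of non-intersecting paths are the dimer configurations of a honeycomb graph on a torus, in a fixed homology class. They are exactly the closed paths occurring in $\tilde H_{j,d}$, and they all have the same coefficient $\pm1$.

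\begin{thm}\label{typeA}
For $(j,d)\in\Pc$ there is an irreducible thin module $L_{j,d}$ in $\Cat$ with a basis indexed by the configurations of type $(j,d)$, and $\chi_\e(L_{j,d})=\pm H_{j,d}$. Every product of the $\chi_\e(L_{j,d})$ is the $\e$-character of a module in $\Cat$.
\end{thm}

This proves Theorem \ref{main}(iii).

\begin{proof}
Let $X$ have as basis the closed sequences of $(n+1)d$ steps of $j$ particles. We give such a sequence degree $0$ and the weight of its initial position. Let $y_r=0$ and let $\rho$ rotate the sequence. Let $\psi_r$ exchange the steps $r$ and $r+1$ if their colours are not adjacent, and act by $0$ otherwise. Between two steps of colour $i$ there are steps of colours $i-1$ and $i+1$. So $X$ is a sum of homogeneous representations of $R$ \cite{KR}, and it is a cylindrical module. Put $L_{j,d}=V(X)$. Its character is given by Proposition \ref{functor}, it is thin by Lemma \ref{lift}, and the last assertion is Proposition \ref{fusion}.

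If two configurations differ by delaying one step of colour $i$ by two time units, the entries of $x_{i,0}^\pm$ between them are nonzero. So it suffices to show that such moves connect all configurations. Lift the particles to $\ZZ$, label them in increasing order, and let $\tau(r,x)$ be the time at which particle $r$ leaves the site $x$. Apart from parity, the conditions on $\tau$ are
\begin{gather*}
\tau(r,x)<\tau(r,x+1),\qquad\tau(r,x)<\tau(r-1,x-1),\\
\tau(r+j,x+n+1)=\tau(r,x),\qquad\tau(r-d,x)=\tau(r,x)+2N.
\end{gather*}
Given two solutions, we may assume $\tau\leq\tau'$ after adding a multiple of $2N$ to $\tau'$. Suppose that $\tau\neq\tau'$ and that no step with $\tau<\tau'$ can be delayed. Each such step $(r,x)$ is then followed one time unit later by $(r,x+1)$ or $(r-1,x-1)$, which again has $\tau<\tau'$. We obtain a cycle modulo the periods, with $a$ moves of the first kind and $a'$ of the second. So for some integers $\alpha$ and $\beta$,
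$$(-a',a-a')=\alpha(j,n+1)+\beta(-d,0),\qquad a+a'=2N\beta>0.$$
It follows that
$$\beta d(n+1)=ja+(n+1-j)a'\geq2N\beta\min(j,n+1-j).$$
This contradicts $(j,d)\in\Pc$.
\end{proof}

\begin{ex}
Let $n=3$, $N=3$ and $I^+=\{1,3\}$. Then $\Pc$ consists of $(1,1)$, $(2,1)$, $(2,2)$ and $(3,1)$, and the modules $L_{j,d}$ have dimensions $12$, $57$, $18$ and $12$. We have
$$\chi_\e(L_{1,1})=\sum_{k\in\ZZ/12\ZZ}Y_{k+1,k}Y_{k,k+1}^{-1},$$
which is one period of the $q$-character of the extremal loop weight module of \cite{H}. The $\e$-characters of $\Cat$ span the polynomial ring in these four characters over $\ZZ[\bY_0^{\pm1},\dots,\bY_3^{\pm1}]$.
\end{ex}

\section{Further possible developments}

The statements in this section are conjectural.

In types $D$ and $E$, Theorem \ref{main} shows that the span of the $\e$-characters and the polynomial ring have the same highest monomials. This does not give equality, because the powers of the $\bY_i$ are not bounded below. We expect equality in all types.

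In Step 3 of Proposition \ref{top} we let $\ZZ^d$ act trivially. Other representations of $\ZZ^d\rtimes S_d$ give continuous families of modules. This suggests that the irreducible modules in $\Cat$ are classified, up to a shift of the grading, by one polynomial with constant term $1$ for each $(i,d)\in\Pc$. Its degree would be the exponent $b_{i,d}$ of Theorem \ref{main}.

When $N$ is not prime to the lengths of the legs, $c^N$ fixes more than a line and Lemma \ref{lift} fails. We expect additional generators in that case, including specializations of the vector representations of \cite{FJMM,M1}.

\begin{thebibliography}{99}
\bibitem{BFZ} A. Berenstein, S. Fomin, A. Zelevinsky, Cluster algebras III: upper bounds and double Bruhat cells, \emph{Duke Math. J.} 126 (2005).
\bibitem{BH} M. Bridson, A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.
\bibitem{CP} V. Chari, A. Pressley, Quantum affine algebras at roots of unity, \emph{Represent. Theory} 1 (1997).
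\bibitem{CS} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, Fibr\'es quadratiques et composantes connexes r\'eelles, \emph{Math. Ann.} 244 (1979).
\bibitem{DR} V. Dlab, C. M. Ringel, Indecomposable representations of graphs and algebras, \emph{Mem. Amer. Math. Soc.} 173 (1976).
\bibitem{Fa} G. Faltings, Stable $G$-bundles and projective connections, \emph{J. Algebraic Geom.} 2 (1993).
\bibitem{FJMM} B. Feigin, M. Jimbo, T. Miwa, E. Mukhin, Representations of quantum toroidal $\mathfrak{gl}_n$, \emph{J. Algebra} 380 (2013).
\bibitem{FT} M. Finkelberg, A. Tsymbaliuk, Multiplicative slices, relativistic Toda and shifted quantum affine algebras, \emph{Progr. Math.} 330 (2019).
\bibitem{FoM} V. Fock, A. Marshakov, Loop groups, clusters, dimers and integrable systems, arXiv:1401.1606.
\bibitem{FrM} M. Freitas, E. Mukhin, Thin modules for quantum toroidal $\mathfrak{gl}_n$, arXiv:2611.41233.
\bibitem{FM} E. Frenkel, E. Mukhin, The $q$-characters at roots of unity, \emph{Adv. Math.} 171 (2002).
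\bibitem{FR} E. Frenkel, N. Reshetikhin, The $q$-characters of representations of quantum affine algebras and deformations of $\mathcal W$-algebras, \emph{Contemp. Math.} 248 (1999).
\bibitem{GKLO} A. Gerasimov, S. Kharchev, D. Lebedev, S. Oblezin, On a class of representations of quantum groups, \emph{Contemp. Math.} 391 (2005).
\bibitem{GK} A. Goncharov, R. Kenyon, Dimers and cluster integrable systems, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 46 (2013).
\bibitem{H} D. Hernandez, Quantum toroidal algebras and their representations, \emph{Selecta Math.} 14 (2009).
\bibitem{IY} R. Inoue, T. Yamazaki, Invariants of Weyl group action and $q$-characters of quantum affine algebras, arXiv:2207.09867.
\bibitem{KTWWY} J. Kamnitzer, P. Tingley, B. Webster, A. Weekes, O. Yacobi, On category $\mathcal O$ for affine Grassmannian slices and categorified tensor products, \emph{Proc. Lond. Math. Soc.} 119 (2019).
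\bibitem{KKK} S.-J. Kang, M. Kashiwara, M. Kim, Symmetric quiver Hecke algebras and $R$-matrices of quantum affine algebras, \emph{Invent. Math.} 211 (2018).
\bibitem{Ka} M. Kashiwara, The crystal base and Littelmann's refined Demazure character formula, \emph{Duke Math. J.} 71 (1993).
\bibitem{KL} M. Khovanov, A. Lauda, A diagrammatic approach to categorification of quantum groups I, \emph{Represent. Theory} 13 (2009).
\bibitem{KM} A. Kleshchev, R. Muth, Imaginary Schur--Weyl duality, \emph{Mem. Amer. Math. Soc.} 245 (2017).
\bibitem{KR} A. Kleshchev, A. Ram, Homogeneous representations of Khovanov--Lauda algebras, \emph{J. Eur. Math. Soc.} 12 (2010).
\bibitem{M1} M. Mansuy, Quantum extremal loop weight modules and monomial crystals, \emph{Pacific J. Math.} 267 (2014).
\bibitem{M2} M. Mansuy, Extremal loop weight modules and tensor products for quantum toroidal algebras, arXiv:1305.3481.
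\bibitem{Mc} P. McNamara, Representations of Khovanov--Lauda--Rouquier algebras III: symmetric affine type, \emph{Math. Z.} 287 (2017).
\bibitem{S1} R. Steinberg, Regular elements of semisimple algebraic groups, \emph{Publ. Math. IH\'ES} 25 (1965).
\bibitem{S2} R. Steinberg, Finite subgroups of $SU_2$, Dynkin diagrams and affine Coxeter elements, \emph{Pacific J. Math.} 118 (1985).
\bibitem{VV} M. Varagnolo, E. Vasserot, Canonical bases and KLR-algebras, \emph{J. Reine Angew. Math.} 659 (2011).
\bibitem{We} B. Webster, Coherent sheaves and quantum Coulomb branches II: quiver gauge theories and knot homology, arXiv:2211.02099.
\bibitem{Wi} H. Williams, Double Bruhat cells in Kac--Moody groups and integrable systems, \emph{Lett. Math. Phys.} 103 (2013).
\end{thebibliography}

\end{document}
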